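\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=0pt}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{On the Ramsey numbers of odd cycles in many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $R_k(C_n)$ is the least $N$ for which every $k$-coloring of the edges of $K_N$ has a monochromatic cycle of length $n$. The Bondy--Erd\H{o}s conjecture states that $R_k(C_n)=2^{k-1}(n-1)+1$ for odd $n>3$. Day and Johnson showed that this fails when $k$ is large in terms of $n$. Jenssen and Skokan proved it when $n$ is large in terms of $k$, by an argument which gives no bound on how large $n$ must be.

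We prove the conjecture for all odd $n\geq Ck^62^{k/2}$, where $C$ is an absolute constant. Lowering the exponent $k/2$ by a constant factor would improve the bound of Janzer and Yip for the Erd\H{o}s--Graham problem on short monochromatic odd cycles. We also show that a polynomial length is enough for the conjecture to hold asymptotically: $R_k(C_n)=(1+O(k^{11}/n^2))2^{k-1}(n-1)+1$ for all odd $n\geq Ck^6$.
\end{abstract}

\section{Introduction}

\subsection{Ramsey}

Given a graph $H$, let $R_k(H)$ denote the least $N$ such that a monochromatic $H$ appears in every $k$-coloring of the edges of $K_N$. The following conjecture is attributed to Bondy and Erd\H{o}s \cite{BE}.

\begin{conjecture}\label{con:BE}
For all $k\geq 2$ and all odd $n>3$, $R_k(C_n)=2^{k-1}(n-1)+1$.
\end{conjecture}

The lower bound is a simple construction (Example \ref{ex:lower}). The case $k=2$ is due to Faudree and Schelp \cite{FS} and Rosta \cite{Ros}. For $k=3$ and large $n$, {\L}uczak \cite{Luc} found the asymptotic value, and Kohayakawa, Simonovits, and Skokan \cite{KSS} found the exact value. For fixed $k$, {\L}uczak, Simonovits, and Skokan \cite{LSS} proved $R_k(C_n)\leq k2^kn+o(n)$. Jenssen and Skokan \cite{JS} then proved Conjecture \ref{con:BE} for every fixed $k$ and all sufficiently large odd $n$. On the other hand, Day and Johnson \cite{DJ} disproved it for every fixed odd $n$ and all sufficiently large $k$.

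What remains is to find how long the cycle has to be. Let $n_0(k)\geq 3$ be the least integer such that the formula holds for all odd $n\geq n_0(k)$. The proof in \cite{JS} uses the regularity lemma together with compactness, and its authors point out that it gives no effective bound on $n_0(k)$. We do not know of any published bound for $k\geq 4$. We prove the following.

\begin{theorem}\label{thm:exact}
There exists a constant $C_1$ such that for all $k\geq 2$ and all odd $n\geq C_1k^62^{k/2}$,
$$R_k(C_n)=2^{k-1}(n-1)+1.$$
\end{theorem}

For shorter cycles, the available upper bounds are those which hold for all $k$ and $n$. These include $R_k(C_n)\leq (k+2)!\,n$ from \cite{BE}, and $R_k(C_{2\ell+1})\leq (4\ell-2)^kk^{k/\ell}+1$ due to Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om \cite{ACJMR}. When $n$ is polynomial in $k$, both are $2^{\Theta(k\log k)}$. We determine the asymptotic value in this range.

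\begin{theorem}\label{thm:asym}
There exists a constant $C_2$ such that for all $k\geq 2$ and all odd $n\geq C_2k^6$,
$$2^{k-1}(n-1)+1\leq R_k(C_n)\leq \Big(1+\frac{C_2k^{11}}{n^2}\Big)2^{k-1}(n-1)+1.$$
\end{theorem}

\subsection{Erd\H{o}s--Graham}

Every $k$-coloring of $K_{2^k+1}$ has a monochromatic odd cycle. Erd\H{o}s and Graham \cite{EG} asked for the least $f(k)$ such that there is always one of length at most $f(k)$. Day and Johnson \cite{DJ} proved $f(k)\geq 2^{\Omega(\sqrt{\log k})}$. Gir\~ao and Hunter \cite{GH} proved $f(k)=o(2^k)$, and Janzer and Yip \cite{JY} proved $f(k)=O(k^{3/2}2^{k/2})$, which is the best bound we know of.

By Example \ref{ex:lower} and Theorem \ref{thm:exact}, we have
\begin{equation}\label{eq:f}
f(k-1)-1\leq n_0(k)\leq \ceiling{C_1k^62^{k/2}}.
\end{equation}
We do not determine the order of $n_0(k)$. However, \eqref{eq:f} shows that Theorem \ref{thm:exact} can be improved by at most a factor of $O(k^{9/2})$ without also improving the bound of Janzer and Yip.

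\subsection{Notation}

We write $|G|$, $e(G)$, and $\delta(G)$ for the order, size, and minimum degree of a graph $G$. The length of a path is its number of edges. An edge is \emph{$t$-odd in $G$} if it lies on an odd cycle of $G$ of length at most $t$. The all-ones matrix is $J$, and PSD stands for real symmetric positive semidefinite. We write $a\ll b$ when $a$ is sufficiently small as a function of $b$. All constants are absolute; in particular, none depends on $k$.

\subsection{Overview}

Section \ref{sec:odd} concerns a single color class. Section \ref{sec:main} gives the lower bound and then proves Theorems \ref{thm:exact} and \ref{thm:asym}. Section \ref{sec:conc} contains two open problems.

Our starting point is an idea from the work of DeBiasio and Wimbish \cite{DW} on Ramsey numbers of wheels, which has antecedents in \cite{ALPZ,ZBC}. They cut a color class of large minimum degree into 2-connected pieces and apply the weak pancyclicity theorems of \cite{BFG,GHS}. If an odd cycle of a given length is forbidden, then every piece is bipartite or small, and the small pieces turn out to be cliques.

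We apply this dichotomy to the edges which lie on short odd cycles, for which the bipartite outcome is impossible (Lemma \ref{lem:dense}). Since our graphs have about $2^kn$ vertices and degrees about $n$, we also need a version without any density assumption (Lemma \ref{lem:sparse}).

The remaining edges of each color form a graph with no short odd cycle. We handle these by the method of Janzer and Yip \cite{JY}, which combines the Lov\'asz theta function with Chebyshev polynomials. We strengthen it so that distant vertices are uncorrelated (Lemma \ref{lem:matrix}). Our weighting of a vertex, according to the number of colors in which it is not tied to a bipartite structure, is suggested by the hypercube picture in \cite{JS}. The regularity lemma is not used.

\section{Edges on short odd cycles}\label{sec:odd}

In this section we show that the edges on short odd cycles of a $C_n$-free graph have average degree at most about $n$. We also show that two such edge sets cannot form a nearly complete graph on $1.9n$ vertices.

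\subsection{Dense graphs}

We need four known results.

\begin{theorem}[Dirac \cite{Dir}]\label{thm:dirac}
Every 2-connected graph $G$ has a cycle of length at least $\min\{|G|,2\delta(G)\}$.
\end{theorem}

\begin{theorem}[Brandt, Faudree, Goddard \cite{BFG}]\label{thm:BFG}
A 2-connected non-bipartite graph $G$ with $\delta(G)\geq |G|/4+250$ has cycles of all lengths from $6$ up to its circumference.
\end{theorem}

\begin{theorem}[P\'osa \cite{Pos}]\label{thm:posa}
If $|G|\geq 4$ and $\delta(G)\geq (|G|+t)/2$, then every matching with $t\geq 0$ edges in $G$ lies in a Hamiltonian cycle.
\end{theorem}

\begin{lemma}[Allen, {\L}uczak, Polcyn, Zhang \cite{ALPZ}]\label{lem:2con}
If $\delta(G)\geq |G|/4+4$, then one can delete at most two vertices from $G$ so that all remaining components are 2-connected.
\end{lemma}

The first lemma says that a small piece cannot be extended very far.

\begin{lemma}\label{lem:extend}
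Let $n\geq 9$, let $G$ be $C_n$-free, and let $K\subseteq V(G)$ satisfy $|K|\leq n-1$ and $\delta(G[K])\geq n/2$. There exist $Z\subseteq V(G)\setminus K$ and $K'\subseteq K$ with $|Z|<n-|K|$ and $|K\setminus K'|=2|Z|$ such that every vertex outside $K\cup Z$ has at most one neighbor in $K'$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint paths of length two, each with both ends in $K$ and its center outside $K$. Let $Z$ be the set of centers and let $K'$ be the set of uncovered vertices of $K$. By maximality, we only need to check that $|Z|<t:=n-|K|$. Otherwise, replace $t$ of the paths by edges joining their ends. Theorem \ref{thm:posa} gives a cycle spanning $K$ through these $t$ edges, and restoring the paths gives $C_n$.
\end{proof}

The next lemma is our form of the dichotomy from \cite{DW}.

\begin{lemma}\label{lem:dense}
Let $n$ be a sufficiently large odd integer and let $G$ be $C_n$-free. Let $H\subseteq G$ satisfy $|H|\leq 1.9n+1$ and $\delta(H)\geq 0.505n$, and suppose that all edges of $H$ are $\frac n2$-odd in $G$. Then $H$ is not bipartite, and if $H$ is 2-connected, then $|H|\leq n-1$.
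\end{lemma}

\begin{proof}
Suppose that $H$ is bipartite. After deleting any two vertices, each component has at least $2(0.505n-2)>|H|/2$ vertices, so $H$ is 3-connected. Take an odd cycle of length at most $n/2$ through an edge of $H$, and split it into paths at its vertices in $H$. One of these paths, with ends $x\neq y$, has the opposite parity to the $x$--$y$ paths in $H$.

If $x$ and $y$ are on the same side, let $H'=H+xy$. Otherwise, extend the path from $y$ to a neighbor $y'\neq x$ in $H$, and let $H'=H-y+xy'$. In both cases $H'$ is 2-connected and non-bipartite. Its new edge lies on all of its odd cycles and stands for a path of odd length $\ell\leq n/2+1$ whose interior avoids $H'$. By Theorems \ref{thm:dirac} and \ref{thm:BFG}, $H'$ has a cycle of the odd length $n-\ell+1$. This gives $C_n\subseteq G$, a contradiction.

So $H$ is not bipartite. If $H$ is 2-connected and $|H|\geq n$, then the same two theorems give $C_n\subseteq H$.
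\end{proof}

\begin{lemma}\label{lem:two}
Let $n$ be a sufficiently large odd integer and let $m=\ceiling{1.9n}$. For $i\in[2]$, let $G_i$ be $C_n$-free and let $H_i\subseteq G_i$ be a graph all of whose edges are $\frac n2$-odd in $G_i$. If $H_1$ and $H_2$ have the same set of $m$ vertices, then $\delta(H_1\cup H_2)<m-\frac{n}{1000}$.
\end{lemma}

\begin{proof}
If not, then we may assume $e(H_1)\geq 0.9n^2$. Repeatedly delete vertices of degree less than $0.51n$ from $H_1$. Some vertices remain, since otherwise $e(H_1)\leq 0.51nm-\frac12(0.51n)^2+O(n)<0.85n^2$. By Lemmas \ref{lem:2con} and \ref{lem:dense}, after deleting at most two more vertices, every component has minimum degree at least $0.505n$ and order at most $n-1$.

Let $K$ be the vertex set of one component. Any other component has at most $n/2$ edges per vertex, so
$$0.9n^2\leq e(H_1)\leq 0.51n(m-|K|)+\tfrac12|K|^2+O(n).$$
Thus $|K|(1.02n-|K|)\leq 0.14n^2$. Since $|K|>n/2$, this gives $|K|\geq 0.85n$.

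Apply Lemma \ref{lem:extend} to $K$ in $H_1$ and let $O=V(H_1)\setminus(K\cup Z)$. We have $|K'|\geq 0.55n$ and $|O|\geq 0.9n$, and each vertex of $O$ has at most one $H_1$-neighbor in $K'$. Discard the at most $20$ vertices of $K'$ with more than $n/10$ $H_1$-neighbors in $O$. The edges of $H_2$ between the rest of $K'$ and $O$ form a bipartite graph of minimum degree at least $0.51n$, contradicting Lemma \ref{lem:dense}.
\end{proof}

\subsection{Sparse graphs}

Here we use the theorem of Erd\H{o}s and Gallai \cite{EGa}: a graph $H$ with $e(H)>(\ell-1)|H|/2$ has a path of length $\ell$. We close such a path into a cycle through breadth-first search trees, in the spirit of Bondy and Simonovits \cite{BS}. The trees come from random ball growing, as in \cite{LS}. Only sampled vertices are allowed to extend a tree, as in \cite{BaS}.

\begin{lemma}\label{lem:sparse}
Let $0<\beta\ll\ep<1$ and let $n$ be odd. Let $G$ be a $C_n$-free graph with $\log_2|G|+1\leq\beta n$. If all edges of $H\subseteq G$ are $\beta n$-odd in $G$, then $e(H)\leq(1+\ep)\frac n2|H|$.
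\end{lemma}

\begin{proof}
Suppose not. Set $g=\beta n$, $\eta=\ep/100$, $p=\eta/g$, $r=\floor{\ep n/20}$, and $D=\floor{r/10}$. For each $e\in E(H)$, fix an odd cycle $Q_e\subseteq G$ through $e$ of length at most $g$.

Consider the following random partition of a graph into \emph{clusters}. Mark each vertex independently with probability $p$. While there are unassigned vertices, choose one as the root of a new cluster and put it in layer $0$. Each time a layer has been formed, stop the cluster with probability $\eta$. If we do not stop, the next layer consists of the unassigned vertices with a marked neighbor in the current layer. The cluster also ends if this set is empty.

Let $uv$ be an edge such that $v$ is still unassigned once the layer of $u$ has been formed. Call $uv$ \emph{cut} if we stop at this point. Call it \emph{missed at $v$} if we do not stop but $v$ is not in the next layer. An edge which is neither cut nor missed joins equal or consecutive layers of one cluster. Each edge is cut with probability at most $\eta$. We may reveal the marks in a layer only after deciding not to stop there. Since $v$ is assigned as soon as a marked neighbor is revealed, the expected number of edges missed at $v$ is at most $1/p$.

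Run four rounds of this procedure. Round $1$ is applied to $H$, and round $i+1$ is applied to the subgraph induced by the unmarked vertices of each cluster of round $i$. Let $R_i$ be the set marked in round $i$. These sets are disjoint, and we let $R$ be their union. Say that $e$ \emph{survives} if it is never cut or missed and $Q_e$ avoids $R$.

The cycle $Q_e$ meets $R$ with probability at most $4pg=4\eta$. The probability that some cluster has depth more than $D$ is at most $4|H|(1-\eta)^D\leq\eta$. So there is an outcome in which all clusters have depth at most $D$ and the number of surviving edges is at least
$$(1-9\eta)e(H)-\frac{4g}{\eta}|H|>\Big(\big(1+\frac\ep2\big)\frac n2+g\Big)|H|.$$
Hence some cluster $U$ of round $4$ contains more than $((1+\frac\ep2)\frac n2+g)|U|$ surviving edges. Let $xy$ be one of them. Deleting $V(Q_{xy})$ destroys at most $g|U|$ of these edges. So $U$ contains a path $w_0w_1\dots w_{n+4r}$ of surviving edges which avoids $Q_{xy}$.

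Let $z_i\in R_i$ be the root of the cluster of round $i$ containing $U$, and let $h_i(v)\leq D$ be the layer of $v$ in that cluster. Then $v$ is joined to $z_i$ by a path of length $h_i(v)$ whose vertices other than $v$ are in $R_i$. Since the clusters are nested, there is an $x$--$z_3$ path with interior in $R_1$ and a $y$--$z_4$ path with interior in $R_2$, of total length $c\leq 4D$. Also, $Q_{xy}$ consists of two $x$--$y$ paths, of lengths $1$ and $|Q_{xy}|-1$. Let $\alpha\leq r$ be either of these lengths. For $i<j$, passing through $y,x,z_3,w_i,w_j,z_4$ in this order gives a cycle of length
$$\alpha+c+a_i+b_j,\qquad\text{where } a_i=h_3(w_i)-i \text{ and } b_j=h_4(w_j)+j.$$
Since the edges of the path survive, $a_i-a_{i+1}$ and $b_{j+1}-b_j$ belong to $\{0,1,2\}$.

\textbf{Case 1} ($b_{j+1}=b_j+1$ for some $n+r\leq j<n+4r$). Take $\alpha=1$ and set $\tau=n-1-c-b_j$. We have $a_{7r}\leq-6r\leq\tau<0\leq a_0$, so $a_i\in\{\tau,\tau-1\}$ for some $i\leq 7r$. Using $i$ with either $j$ or $j+1$ gives a cycle of length $n$.

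\textbf{Case 2} (there is no such $j$). Since $b_{n+r}\leq n+2r$ and $b_{n+4r}\geq n+4r$, the numbers $b_j$ with $n+r\leq j\leq n+4r$ include all integers of one parity in $[n+2r,n+4r]$. For both choices of $\alpha$, the number $n-\alpha-c-a_{4r}$ lies in this interval, and for one choice it has the right parity. Again we get a cycle of length $n$.
\end{proof}

\section{Odd cycles in many colors}\label{sec:main}

In this section we prove Theorems \ref{thm:exact} and \ref{thm:asym}.

\subsection{Lower bound}

We recall the standard construction (see \cite{DJ,EG}).

\begin{example}\label{ex:lower}
Let $n\geq 3$ be odd. If $K_m$ has a $(k-1)$-coloring with no monochromatic odd cycle of length at most $n$, then $R_k(C_n)\geq m(n-1)+1$. In particular, $R_k(C_n)\geq 2^{k-1}(n-1)+1$, and this inequality is strict if $n<f(k-1)$.
\end{example}

\begin{proof}
Replace each vertex by a clique of order $n-1$ in color $k$. A copy of $C_n$ in another color would project to a closed walk of length $n$, which contains an odd cycle. We can always take $m=2^{k-1}$, since $K_{2^{k-1}}$ is a union of $k-1$ bipartite graphs. If $n<f(k-1)$, we can take $m=2^{k-1}+1$.
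\end{proof}

\subsection{Upper bound}

Throughout this subsection, $L=\ceiling{\log_2N}+1$. Both upper bounds follow from one inequality.

\begin{theorem}\label{thm:tech}
There exists a constant $C$ such that the following holds for all $k\geq 2$, $N\geq 1$, and odd $n\geq C(k^5L+k^2L^2)$. If $K_N$ has a $k$-coloring with no monochromatic $C_n$, then
$$\min\Big\{\Big\lceil\frac{2N}{n-1}\Big\rceil,\ \frac{2N}{n-1}+\frac1C\Big\}\leq 2^k\exp\Big(\frac{Ck^5L^6}{n^2}\Big).$$
\end{theorem}

\subsubsection{Two lemmas}

The Chebyshev argument in the next proof is adapted from \cite{JY}. The addition we need is the last condition on $P_j$.

\begin{lemma}\label{lem:matrix}
Let $\rho$ be a positive integer, let $\lambda=\cosh(L/\rho)$, and let $\Lambda=(1+\lambda)^k$. Let $H_1,\dots,H_k$ be graphs on a common set of at most $N$ vertices, none having an odd cycle of length at most $2\rho+1$. There exist PSD matrices $P_1,\dots,P_k$ with unit diagonal such that
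\begin{enumerate}
\item $P_j(u,v)=0$ if $uv\in E(H_j)$, and
\item $0<P_j(u,v)\leq\frac12$ if $u$ and $v$ are at distance more than $2\rho$ in $H_j$.
\end{enumerate}
Furthermore, their entrywise product $P$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda\geq 2\sum_uy_u-y^TPy\qquad\text{for every real vector $y$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, and call a pair \emph{far} if its distance in $H_j$ exceeds $2\rho$. We first find a PSD matrix $S$ with entries $1$ on the diagonal, $-1/\lambda$ on edges, and $0$ on far pairs.

The restrictions of PSD matrices to these positions form a convex cone. It is closed, because the diagonal of a PSD matrix bounds all its entries. So if $S$ does not exist, then the separation theorem gives a PSD matrix $D+A+F$, where $D$, $A$, $F$ are symmetric and supported on the diagonal, the edges, and the far pairs respectively, with
\begin{equation}\label{eq:sep}
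\sum_{u,v}A(u,v)>\lambda\operatorname{tr}D.
\end{equation}
By adding a small multiple of the identity, we may assume that the diagonal of $D$ is positive. Set $\hat A=D^{-1/2}AD^{-1/2}$.

A ball of radius $\rho$ in $H_j$ induces a bipartite graph and contains no far pair. So $D+A$ is PSD on this ball. By changing signs on one side of the bipartition, so is $D-A$. Thus the restriction of $\hat A$ to the ball has norm at most $1$.

Let $T_\rho$ be the Chebyshev polynomial of degree $\rho$, so that $|T_\rho|\leq 1$ on $[-1,1]$ and $T_\rho(\cosh\theta)=\cosh(\rho\theta)$. Column $u$ of $T_\rho(\hat A)$ can be computed within the ball of radius $\rho$ around $u$, so it has Euclidean norm at most $1$. Hence $\operatorname{tr}T_\rho(\hat A)^2\leq N<T_\rho(\lambda)^2$, and all eigenvalues of $\hat A$ are less than $\lambda$. Testing $\hat A$ on the vector $(D(u,u)^{1/2})_u$ contradicts \eqref{eq:sep}.

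Now $P_j=(J+\lambda S)/(1+\lambda)$ has the required entries, and $P_j-J/(1+\lambda)$ is PSD. By the Schur product theorem, $P-J/\Lambda$ is PSD. So $y^TPy\geq(\sum y_u)^2/\Lambda\geq 2\sum y_u-\Lambda$.
\end{proof}

We will use the second lemma twice to find short cycles.

\begin{lemma}\label{lem:moore}
Let $\mathcal P$ be a family of $q\leq N$ disjoint vertex sets, and let $A\subseteq\bigcup\mathcal P$ with $|A|>6q$. Suppose that each $x\in A$ is given an edge $xx'$, where $x'\in\bigcup\mathcal P$ and $x'\neq x$. After contracting the members of $\mathcal P$, some of these edges form a cycle of length at most $2L$ (possibly of length $1$ or $2$) such that, for each edge $xx'$ of the cycle, $x$ is an end of no other edge of the cycle.
\end{lemma}

\begin{proof}
Any set of $t$ vertices of $A$ spans at most $t$ of the given edges, so these edges induce a 3-colorable graph on $A$. Hence there is $A'\subseteq A$ with $|A'|>2q$ such that $x'\notin A'$ for all $x\in A'$. After contraction, the edges $xx'$ with $x\in A'$ form a multigraph with $q$ vertices and more than $2q$ edges. It has a subgraph of minimum degree at least $3$. If this had no cycle of length at most $2L$, then a ball of radius $L$ in it would have more than $2^L>q$ vertices.
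\end{proof}

\subsubsection{The main inequality}

The plan is to repeatedly replace up to $n-1$ vertices by two representatives which lie on no short monochromatic odd cycle. Each representative contributes $1$ to the right side of \eqref{eq:Lambda}. If this process gets stuck, we show that each remaining vertex contributes, on average, noticeably more than $2/n$.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Choose constants $0<\frac1C\ll c\ll\beta\ll\ep\ll\gamma\ll\sigma\ll1$ and set
$$g=\floor{\beta n},\qquad \rho=\Big\lfloor\frac{cn}{k^2L^2}\Big\rfloor,\qquad z=20L\rho,\qquad d=z\Big\lceil\frac{2k^2}{\ep}\Big\rceil,\qquad s=\frac{\ep n}{k^3}.$$
Let $\Lambda$ be as in Lemma \ref{lem:matrix}. Then
$$\Lambda=2^k\cosh^{2k}\Big(\frac{L}{2\rho}\Big)\leq 2^k\exp\Big(\frac{kL^2}{4\rho^2}\Big)\leq 2^k\exp\Big(\frac{Ck^5L^6}{n^2}\Big).$$
So it suffices to show that $\Lambda\geq\ceiling{\frac{2N}{n-1}}$ or $\Lambda\geq\frac{2N}{n-1}+\frac\gamma2$.

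\medskip
\textbf{Step 1} (Choosing representatives). A \emph{$t$-reduction} of a vertex set $Y$ is a pair of sets $\emptyset\neq U\subseteq X\subseteq Y$ such that $|X|\leq\frac{n-1}{2}|U|$ and no monochromatic odd cycle of length at most $t$ within $U\cup(Y\setminus X)$ meets $U$. To apply it, we add $U$ to a set $I$ of representatives and replace $Y$ by $Y\setminus X$.

For $0\leq i\leq\ceiling{L/\ep}$, set $t_i=g-id$. Since $c\ll\beta$, we have $t_i\geq g/2\geq 2\rho+1$. Start with $I=\emptyset$ and $Y=V(K_N)$. For each $i$ in turn, apply $t_i$-reductions for as long as possible, and let $I_i$ and $Y_i$ be the resulting sets. We have
\begin{equation}\label{eq:I}
|I_i|\geq\frac{2(N-|Y_i|)}{n-1}.
\end{equation}
Moreover, no monochromatic odd cycle of length at most $t_i$ within $I_i\cup Y_i$ meets $I_i$. Indeed, such a cycle would contradict the first reduction whose set $U$ it meets.

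If some $Y_i$ is empty, apply Lemma \ref{lem:matrix} to the color classes on $I_i$. Then $P$ is the identity, and taking $y$ to be the all-ones vector gives $\Lambda\geq|I_i|\geq\ceiling{\frac{2N}{n-1}}$. So suppose that no $Y_i$ is empty. Since $(1-\ep)^{L/\ep}N<1$, there is an $i$ with $|Y_{i+1}|\geq(1-\ep)|Y_i|$. From now on, let $I=I_i$ and $Y=Y_{i+1}$. Note that
\begin{equation}\label{eq:stuck}
\text{$Y$ has no $t_{i+1}$-reduction.}
\end{equation}
In particular $|Y|\geq n/2$, as otherwise we could take $X=Y$ and $|U|=1$.

\medskip
\textbf{Step 2} (Good and bad edges). Let $G_j$ be the graph of color $j$ on $I\cup Y$. For $v\in Y$ and $j\in[k]$, assign to each edge of $G_j$ at $v$ the length of a shortest odd cycle of $G_j$ through it (or $\infty$), and list these numbers in increasing order. Call $(v,j)$ \emph{borderline} for $\tau$ if the first or the $(\floor{s}+1)$th entry exists and lies in $(\tau-z,\tau]$. The interval $(t_{i+1},t_i]$ splits into at least $2k^2/\ep$ intervals of this form. So we can fix $\tau\in(t_{i+1},t_i]$ with at most $\ep|Y|/k$ borderline pairs.

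Call an edge of $G_j$ \emph{bad} if it is $\tau$-odd in $G_j$, \emph{deep} if it is $(\tau-z)$-odd in $G_j$, and \emph{good} if it is not bad. All edges meeting $I$ are good. Suppose that $(v,j)$ is not borderline. If $v$ has a bad edge of color $j$, then it has a deep one, and if it has more than $s$ bad edges of color $j$, then it has more than $s$ deep ones.

Let $H_j$ be the graph on $I\cup Y$ formed by the good edges of color $j$. Apply Lemma \ref{lem:matrix} to $H_1,\dots,H_k$ to get $P_1,\dots,P_k$ and $P$. For $u\neq v$, we have $P(u,v)=0$ unless $uv$ is bad.

Say that $v\in Y$ is \emph{$j$-free} if at most $s$ vertices of $Y$ are within distance $2\rho$ of $v$ in $H_j$. Otherwise $v$ is \emph{$j$-anchored}. Let $F(v)$ be the set of colors in which $v$ is free, and let $\omega(v)=|F(v)|$.

\begin{claim}\label{clm:anchor}
Let $j\in[k]$ and let $\mathcal Q$ be a family of disjoint sets of $j$-free vertices, each inducing a subgraph of $G_j$ of diameter at most $2$. Let $A$ be a set of $j$-anchored vertices. Suppose that each $x\in A$ has a deep edge $xx'$ of color $j$, where $x'$ is $j$-anchored or belongs to $\bigcup\mathcal Q$. Then $|A|\leq 6(|\mathcal Q|+|Y|/s)$.
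\end{claim}

\begin{proofclaim}
Take a maximal set of $j$-anchored vertices at pairwise distance more than $4\rho$ in $H_j$, and call them centers. Their balls of radius $2\rho$ are disjoint, so there are at most $|Y|/s$ centers. Assign each vertex within distance $4\rho$ of a center to its nearest center, breaking ties by a fixed order of the centers. This gives disjoint \emph{cells} which cover the $j$-anchored vertices, each inducing a subgraph of $H_j$ of diameter at most $8\rho$. Let $\mathcal P$ consist of $\mathcal Q$ together with the set of $j$-anchored vertices of each cell.

If the claim fails, then Lemma \ref{lem:moore} gives a contracted cycle. Let $xx'$ be one of its edges, with $x\in A$. Follow the cycle from $x'$, crossing each member of $\mathcal P$ by a shortest path in the corresponding cell or member of $\mathcal Q$. We return to the cell of $x$ at a vertex other than $x$, and then reach $x$ by a good edge $wx$. This gives a walk from $x'$ to $w$ in $G_j-x$ of length at most $2L(8\rho+1)<z$.

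Let $Q\subseteq G_j$ be an odd cycle through $xx'$ of length at most $\tau-z$. The good edge $xw$ is not on $Q$. Start with $xw$ and follow the walk backwards until it first meets $Q$. This yields a path of length at most $z$ which meets $Q$ exactly in its two distinct ends. Together with one of the two arcs of $Q$, it forms an odd cycle through $xw$ of length at most $\tau$, a contradiction.
\end{proofclaim}

Let $W$ be the set of $v\in Y$ which have at most $s$ bad edges in each color $j\notin F(v)$.

\begin{claim}\label{clm:W}
$|Y\setminus W|\leq 2\ep|Y|/k$.
\end{claim}

\begin{proofclaim}
Fix $j$, and let $A$ be the set of $j$-anchored vertices with more than $s$ deep edges of color $j$. If $A\neq\emptyset$, then $|Y|>s\geq L$. Select each vertex of $Y$ with probability $L/s$. For each vertex of $A$ with no selected neighbor along such an edge, add one such neighbor. The expected size of the resulting set is at most $L|Y|/s+Ne^{-L}\leq 2L|Y|/s$.

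Take such a set of size at most $2L|Y|/s$, and apply Claim \ref{clm:anchor} with its $j$-free vertices as singletons. This gives $|A|\leq 18L|Y|/s\leq\ep|Y|/k^2$, since $n\geq Ck^5L$. Summing over $j$ and adding the borderline pairs proves the claim.
\end{proofclaim}

\textbf{Step 3} (Nearly complete sets). For $u,v\in W$ with $F(u)=F(v)$, let $M(u,v)=\prod_{j\notin F(u)}P_j(u,v)$. On each set of vertices with a common value of $F$, this is a Gram matrix of unit vectors. So for $\frac{1}{\sqrt2}\leq a\leq 1$,
\begin{equation}\label{eq:angle}
|M(u,v)|\geq a\ \text{ and }\ |M(u,w)|\geq a\quad\Longrightarrow\quad|M(v,w)|\geq 2a^2-1.
\end{equation}
Set $\theta=\frac{50}{51}$. For $u\in W$, let $T(u)$ be the set of $v\in W$ with $F(v)=F(u)$ and $|M(u,v)|\geq\theta$. Define $T^+(u)\supseteq T(u)$ in the same way with $0.9$ in place of $\theta$.

\begin{claim}\label{clm:T}
Each $v\in T^+(u)$ is joined to all but at most $\ep n$ other vertices of $T^+(u)$ by bad edges with colors in $F(u)$. Consequently, $|T^+(u)|\leq n-1$ if $\omega(u)=1$, and $|T^+(u)|\leq 1.9n$ if $\omega(u)=2$.
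\end{claim}

\begin{proofclaim}
Let $v,w\in T^+(u)$ and let $j$ be the color of $vw$. If $j\notin F(u)$, then $P_j(v,w)\neq0$ by \eqref{eq:angle}, so $vw$ is bad. As $v\in W$, there are at most $s$ such $w$ for each $j$. If $j\in F(u)$, then $v$ has at most $s$ good edges of color $j$ into $Y$, because it is $j$-free. Since $ks\leq\ep n$, the first statement follows. The two bounds now follow from Theorem \ref{thm:posa} with $t=0$ (applied to $n$ vertices of $T^+(u)$) and from Lemma \ref{lem:two}, respectively.
\end{proofclaim}

\textbf{Step 4} (Weights). Let $\xi(0)=\xi(1)=1$ and $\xi(\omega)=1+\frac{\omega}{100}$ for $\omega\geq2$. Note that $\xi(\omega)2^{-\omega}$ is decreasing. Write $\xi_u=\xi(\omega(u))$ and define
$$\Phi=2\sum_{u\in W}\xi_u-\frac2n\sum_{u,v\in W}\xi_u\xi_v|P(u,v)|.$$
Apply \eqref{eq:Lambda} with $y_u=1$ on $I$, $y_u=2\xi_u/n$ on $W$, and $y_u=0$ elsewhere. Since all edges meeting $I$ are good, we get $\Lambda\geq|I|+2\Phi/n$. If $\Phi\geq(1+\gamma)|Y|$, then by \eqref{eq:I} and $|Y|\geq n/2$,
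$$\Lambda\geq\frac{2N}{n-1}+\frac{2|Y|}{n}\Big(1+\gamma-\frac{n}{(n-1)(1-\ep)}\Big)\geq\frac{2N}{n-1}+\frac\gamma2,$$
and we are done. So suppose that $\Phi<(1+\gamma)|Y|$. We will contradict \eqref{eq:stuck}.

Let $W^*$ be the set of $u\in W$ with $\omega(u)=1$ and $|T(u)|\geq(1-\sigma)n$.

\begin{claim}\label{clm:gain}
$\sum_{u\in Y\setminus W^*}\max\{1,\omega(u)\}\leq\sigma|Y|$.
\end{claim}

\begin{proofclaim}
Define the \emph{cost} of a bad edge $uv$ inside $W$ to be $\frac4n\xi_u\xi_v|P(u,v)|$. Then $\Phi$ equals $2\sum\xi_u$, minus the total cost, minus the diagonal terms. Since $\xi_u\xi_v\leq2k^2$, the diagonal terms sum to at most $\ep|Y|$.

Call a bad edge $uv$ inside $W$ \emph{main} if its color is in $F(u)\cap F(v)$ and, for all $j\in F(u)\cup F(v)$, the distance between $u$ and $v$ in $H_j$ exceeds $2\rho$. Every other bad edge inside $W$ can be charged to an end which is responsible for the failure. By the definitions of $W$ and of free vertices, each vertex is charged at most $s$ times per color. So these edges cost at most $\frac4n\cdot2k^2\cdot ks|Y|=8\ep|Y|$ in total.

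By Lemma \ref{lem:sparse} (with $\ep/2$), every subgraph formed by main edges of one color has at most $\floor{(1+\ep)n/2}$ edges per vertex. It is a standard consequence of Hall's theorem that such a graph has an orientation with all outdegrees at most $\floor{(1+\ep)n/2}$. Orient each color in this way. Then at most $(1+\ep)\omega(u)n/2$ main edges leave $u$.

Consider a main edge directed from $u$ to $v$, and let $m=|F(u)\cup F(v)|$. By Lemma \ref{lem:matrix}, $|P(u,v)|\leq2^{-m}$. Since $\xi_v2^{-m}\leq\xi(m)2^{-m}\leq\xi_u2^{-\omega(u)}$, the edge costs at most
$$\kappa(u):=\frac4n\xi_u^22^{-\omega(u)}.$$
If $\omega(u)\in\{1,2\}$ and $v\notin T(u)$, then it costs at most $\theta\kappa(u)$. Indeed, there are three possibilities.
\begin{itemize}
\item If $F(v)=F(u)$, then $|P(u,v)|\leq2^{-\omega(u)}|M(u,v)|\leq\theta2^{-\omega(u)}$.
\item If $F(v)\subsetneq F(u)$, then $\omega(u)=2$ and $\xi_v=1=\theta\xi_u$.
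\item If $F(v)\not\subseteq F(u)$, then $m>\omega(u)$ and $\xi(m)2^{-m}\leq0.52\,\xi_u2^{-\omega(u)}$.
\end{itemize}

Let $W_\omega=\{u\in W:\omega(u)=\omega\}$. At most $\frac12\sum_{u\in W_\omega}|T(u)|$ main edges $uv$ have $u\in W_\omega$ and $v\in T(u)$. So for $\omega\in\{1,2\}$, the main edges leaving vertices of $W_\omega$ cost at most
$$\sum_{u\in W_\omega}\xi_u^2\Big((1+\ep)\theta+(1-\theta)2^{1-\omega}\frac{|T(u)|}{n}\Big).$$
For every other $\omega$, they cost at most $(1+\ep)\omega2^{1-\omega}\xi(\omega)^2|W_\omega|$.

We now subtract these bounds from $2\sum\xi_u$. For $\omega=2$ we use Claim \ref{clm:T} and the inequality $2.04-1.02^2(1-\frac{0.05}{51})>1.0006$. For $\omega\geq3$ we use $\omega2^{1-\omega}\xi(\omega)^2\leq1$. Together with Claim \ref{clm:W}, this gives
$$\Phi\geq(1-13\ep)|Y|+\sum_{u\in W}\pi(u),\qquad\text{where }\ \pi(u)=\begin{cases}1,&\omega(u)=0\\ \frac1{51}\big(1-\frac{|T(u)|}{n}\big),&\omega(u)=1\\ 0.0006,&\omega(u)=2\\ \omega(u)/50,&\omega(u)\geq3.\end{cases}$$
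Hence $\sum\pi(u)\leq2\gamma|Y|$. By Claim \ref{clm:T}, all $\pi(u)$ are nonnegative. For $u\in W\setminus W^*$ we have $\pi(u)\geq10^{-4}\sigma\max\{1,\omega(u)\}$. So $W\setminus W^*$ contributes at most $2\cdot10^4\gamma|Y|/\sigma\leq\sigma|Y|/2$ to the sum in the claim. By Claim \ref{clm:W}, $Y\setminus W$ contributes at most $2\ep|Y|$.
\end{proofclaim}

\textbf{Step 5} (Finding another reduction). Choose a maximal family of pairwise disjoint sets $T(u)$ with $u\in W^*$, and call them \emph{cores}. All vertices of a core are free in exactly one color, which is the same for all of them; we call it the color of the core. By Claim \ref{clm:T}, a core has between $(1-\sigma)n$ and $n-1$ vertices. Within a core, each vertex is joined in that color to all but at most $\ep n$ others. Let $q_j$ be the number of cores of color $j$, and let $q=\sum q_j\leq2|Y|/n$.

If $u'\in W^*$ lies in no core, then $T(u')$ meets some core $T(u)$. Since $2\theta^2-1>0.9$, \eqref{eq:angle} gives $u'\in T^+(u)\setminus T(u)$. By Claim \ref{clm:T}, there are at most $\sigma nq\leq2\sigma|Y|$ such vertices $u'$. Let $\ell_j$ be the number of $j$-free vertices in no core. By Claim \ref{clm:gain}, the cores cover at least $(1-3\sigma)|Y|$ vertices, and $\sum\ell_j\leq3\sigma|Y|$.

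Let $A_j$ be the set of $j$-anchored vertices incident with a bad edge of color $j$. Apply Claim \ref{clm:anchor} to those $v\in A_j$ for which $(v,j)$ is not borderline. For $\mathcal Q$, take the cores of color $j$ and the remaining $j$-free vertices as singletons. Summing over $j$, we get
$$\sum_{j}|A_j|\leq6\Big(q+3\sigma|Y|+\frac{k|Y|}{s}\Big)+\frac{\ep|Y|}{k}\leq19\sigma|Y|.$$

For each core $K$, of color $j$ say, apply Lemma \ref{lem:extend} in $G_j[Y]$ to get $Z$ and $K'$. Set $X_K=K\cup Z$, so that $|X_K|\leq n-1$ and $|K\setminus K'|\leq2\sigma n$. Call $v\in K'$ \emph{clean} if $v\notin A_1\cup\dots\cup A_k$. All bad edges at a clean vertex of $K$ have color $j$.

Suppose that two clean vertices $v_1,v_2\in K$ have no bad edges leaving $X_K$. Within $\{v_1,v_2\}\cup(Y\setminus X_K)$, each of them has at most one bad edge. So neither lies on a monochromatic odd cycle of length at most $\tau$ in that set. Thus $(\{v_1,v_2\},X_K)$ is a $t_{i+1}$-reduction, contradicting \eqref{eq:stuck}.

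So in each core $K$, all but at most one of the clean vertices $v$ have a bad edge $vv'$ with $v'\notin X_K$. Choose one such edge for each such $v$. By Lemma \ref{lem:extend}, distinct vertices $v$ of the same core give distinct vertices $v'$. The number of chosen edges is at least
$$(1-3\sigma)|Y|-2\sigma nq-19\sigma|Y|-q\geq\frac{|Y|}{2}>6\sum_j(q_j+\ell_j+|A_j|).$$
Fix a color $j$ with more than $6(q_j+\ell_j+|A_j|)$ chosen edges. Apply Lemma \ref{lem:moore} to these edges, where $\mathcal P$ consists of the cores of color $j$ together with, as singletons, the other $j$-free vertices and the vertices of $A_j$.

The resulting cycle is not a loop. For each of its edges $vv'$, it enters and leaves the core containing $v$ at different vertices. We claim that at least two cores are entered and left at different vertices. This is clear unless the cycle consists of two edges $v_1v_1'$ and $v_2v_2'$ with $v_1,v_2$ in the same core. In that case $v_1'\neq v_2'$, so these two vertices lie in a second core.

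Cross every other core on the cycle by a path of length at most $2$. So far we have used at most $6L\leq n/10$ edges. Any two vertices of a core have at least $0.9n$ common neighbors of color $j$ in it. So they can be joined greedily within the core by a path of any length between $2$ and $0.6n$. Choosing suitable lengths in our two cores gives a copy of $C_n$ in color $j$, a contradiction.
\end{proof}

\subsubsection{Exact and asymptotic upper bounds}

The lower bounds in both theorems are given by Example \ref{ex:lower}. Let $C\geq1$ be the constant from Theorem \ref{thm:tech}.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $n=ak^62^{k/2}$ with $a\geq C_1$, and let $N=2^{k-1}(n-1)+1$. Then $L\leq k(8+\log_2a)$. So if $C_1$ is large enough, we have $n\geq C(k^5L+k^2L^2)$ and
$$\frac{Ck^5L^6}{n^2}\leq\frac{C(8+\log_2a)^6}{a^22^k}\leq\frac{1}{4C\cdot2^k}.$$
The right side of the inequality in Theorem \ref{thm:tech} is then at most $2^k+\frac1{2C}$. Since $\frac{2N}{n-1}>2^k$, the left side is at least $2^k+\frac1C$. So every $k$-coloring of $K_N$ has a monochromatic $C_n$.
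\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
By Theorem \ref{thm:exact}, we may assume $n<C_1k^62^{k/2}$. Set $E=C_2k^{11}/n^2\leq1$ and $N=\floor{(1+E)2^{k-1}(n-1)}+1$. Then $L\leq Bk$, where $B$ depends only on $C_1$. Take $C_2\geq2CB^6$, so that $n\geq C(k^5L+k^2L^2)$. If some $k$-coloring of $K_N$ had no monochromatic $C_n$, then Theorem \ref{thm:tech} would give
$$(1+E)2^k<\frac{2N}{n-1}\leq2^ke^{E/2}\leq(1+E)2^k,$$
a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{The exact threshold}

By \eqref{eq:f}, $n_0(k)$ is at least $f(k-1)-1$, and our upper bound on $n_0(k)$ is within a polynomial factor of the upper bound on $f(k)$ from \cite{JY}. Our proof uses the matrices of Lemma \ref{lem:matrix} directly, so a better bound on $f(k)$ would not automatically improve Theorem \ref{thm:exact}.

\begin{problem}
Is $n_0(k)\leq k^{O(1)}f(k)$?
\end{problem}

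\subsection{The asymptotic threshold}

We have not optimized the exponent $6$ in Theorem \ref{thm:asym}. Some growth of $n$ is necessary, since for fixed odd $n$ the ratio $R_k(C_n)/2^k$ grows exponentially in $k$ \cite{DJ}.

\begin{problem}
How quickly must an odd integer $n=n(k)$ grow to guarantee that $R_k(C_n)=(1+o(1))2^{k-1}n$ as $k\to\infty$?
\end{problem}

\end{document}
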